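\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bpd}{\bar\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
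\newcommand{\cW}{\mathscr{W}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title[A SHORT PROOF OF SMOOTH QUASI--EINSTEIN LIFTING]
{A Short Proof of the Smooth Quasi--Einstein Lifting Theorem for Three-Dimensional CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32V05, 53B30; Secondary 35H20, 47J07, 83C15}
\keywords{CR manifold, quasi--Einstein lift, contact operator,
implicit function theorem, translation invariance}

\begin{document}

\begin{abstract}
We give a short proof of Ganji's theorem \cite{Ganji} that smooth,
locally embeddable, strictly pseudoconvex CR three-manifolds have
local smooth quasi--Einstein lifts of Petrov type~$\mathrm{II}$ or
$\mathrm{D}$, with arbitrary cosmological constant.
The scalar equation left by the curvature reduction of Hill,
Lewandowski and Nurowski \cite{HLN} is transferred to the group $S^3$
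and solved by one application of the implicit function theorem in an
ordinary Sobolev space. Translation invariance shows that the solution
is smooth. The proof needs no fundamental solution, subelliptic
estimate or regularity bootstrap.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:introduction}

In a Lorentzian four-manifold, the local leaf space of a twisting
shearfree congruence of null geodesics is a strictly pseudoconvex CR
three-manifold \cite{RT}. Field equations on the spacetime restrict this
CR structure and are closely tied to its embeddability \cite{LNT,HLN}.
We consider the converse problem, in which the CR structure is given
and the spacetime is to be found.

Represent the CR structure of $M$ by a complex one-form $\mu$ and a
contact form $\lambda$, as in Section~\ref{sec:geometry}, and let $I$ be
an interval with coordinate $r$. A \emph{lift} of $M$ is a Lorentzian
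metric
\begin{equation}\label{eq:metric}
 g=2\cP^2\left[\mu\bar\mu+
   \lambda\left(\dd r+\cW\mu+\overline{\cW}\bar\mu+\cH\lambda\right)\right]
\end{equation}
on $M\times I$. Here products of one-forms are symmetrised,
$\cP>0$ and $\cH$ are real functions, and $\cW$ is a complex function.
For any such metric, the integral curves of $\partial_r$ form a
twisting shearfree congruence of null geodesics \cite{RT,HLN}.
The lift is called \emph{quasi--Einstein} if
\begin{equation}\label{eq:quasi-einstein}
 \Ric(g)=\Lambda g+\Phi\,\lambda\otimes\lambda
\end{equation}
for a real constant $\Lambda$ and a real function $\Phi$.

Hill, Lewandowski and Nurowski reduced \eqref{eq:quasi-einstein} to
equations on $M$ and obtained lifts of Petrov type~$\mathrm{II}$ or
$\mathrm{D}$ in the real-analytic case \cite[Theorem~2.5]{HLN}.
They conjectured that embeddability and sufficient smoothness could
replace analyticity \cite[Remark~3.25]{HLN}.
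Ganji, Schmalz and Sykes \cite{GSS} confirmed this for a class of
Sasakian manifolds, and Ganji, Giannotti and Spiro \cite{GGS} settled
the local Sasakian case. In those papers a symmetry turns the problem
into an elliptic equation on a surface.
The general $C^\infty$ case was proved by Ganji \cite{Ganji}.

The difficulty is to find a positive smooth solution of one semilinear
equation whose principal part is a sum of two squares in three
variables. In \cite{Ganji}, a bounded weak solution is built from the
fundamental solution of \cite{BBMP} and its estimates on control balls.
Its smoothness is then obtained by iterating the $L^q$ estimates of
Rothschild and Stein \cite{RS}.

We dispense with both theories, and with the separate regularity step.
Darboux's theorem makes the contact distribution left-invariant on the
group $S^3$. The invariant horizontal fields are then skew-symmetric for
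the $W^{2,2}(S^3)$ inner product. After an affine change of the unknown,
the weak form of the equation in this inner product has the identity as
its linearisation, so the implicit function theorem applies.
The resulting map from data to solutions is smooth and commutes with
left translations. Any map with these two properties sends smooth
functions to smooth functions. Besides the curvature computation of
\cite{HLN}, which \cite{Ganji} also takes as its starting point, we use
only Darboux's theorem, the Sobolev embedding theorem and the implicit
function theorem.

The individual devices are known. Deducing regularity from smooth
dependence on an artificial parameter is Angenent's method for parabolic
equations \cite{Angenent}, used with spatial translations in \cite{EPS};
a related use of invariance occurs in \cite{EM}.
Writing an equation in divergence form by means of an orthogonal
projection goes back at least to Weyl \cite{Weyl}.
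Darboux charts are used for nonlinear equations on contact manifolds
in, for example, \cite{CCLO}.
Our contribution is to combine these devices into the existence proof of
Section~\ref{sec:analysis}. It yields \cite[Theorem~1.1]{Ganji} in full.

\begin{theorem}\label{thm:main}
Let $x_0$ be a point of a smooth, locally embeddable, strictly
pseudoconvex CR manifold $(M^3,D,J)$. Let $\Lambda\in\bR$, $p_*>0$ and
$0<\delta<p_*/2$, and put $I=(-\pi,\pi)$.
On some neighbourhood $U$ of $x_0$ there are a CR function $\zeta$,
a normalised CR coframe $(\mu,\lambda)$ with $\mu=\dd\zeta$, and smooth
functions
\[
 p:U\longrightarrow(0,\infty),\qquad
 m:U\longrightarrow\bC\setminus\{0\},\qquad |p-p_*|\le\delta,
\]
for which the following holds.

The product $\cM=U\times I$ carries a smooth lift \eqref{eq:metric}
with $\cP=p/\cos(\frac r2)$ that satisfies \eqref{eq:quasi-einstein}
for a smooth real function $\Phi$. Its Weyl scalars in the null coframe
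\eqref{eq:null-coframe} are
\begin{equation}\label{eq:weyl}
 \Psi_0=\Psi_1=0,\qquad
 \Psi_2=\frac{(1+\e^{\I r})^3}{2p^6}\,m.
\end{equation}
In particular, $\Psi_2$ has no zeros, and $g$ is everywhere of Petrov
type~$\mathrm{II}$ or $\mathrm{D}$.
\end{theorem}

Section~\ref{sec:geometry} sets up the notation and states the result
needed from \cite{HLN}. Section~\ref{sec:analysis} contains all of the
analysis, and Section~\ref{sec:proof} assembles the metric.

\section{CR coframes and curvature reduction}\label{sec:geometry}

The material of this section is known. Our conventions agree with
\cite{HLN,Ganji}.

\subsection{CR structures}\label{subsec:CR}

\begin{definition}
A \emph{strictly pseudoconvex CR three-manifold} $(M,D,J)$ is a smooth
three-manifold with a contact distribution $D$ and a smooth complex
structure $J$ on $D$. A smooth function $f:M\to\bC$ is a
\emph{CR function} if $\dd f|_D$ is complex linear.
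We call $M$ \emph{locally embeddable} if each point has a neighbourhood
that is embedded in $\bC^2$ by a pair of CR functions.
\end{definition}

Suppose that $\zeta$ is a CR function with $\dd\zeta|_D\ne0$, and set
$\mu=\dd\zeta$. Any local contact form $\lambda$ for $D$ completes
$\mu,\bar\mu$ to a coframe. Both $\dd\lambda$ and $\I\mu\wedge\bar\mu$
restrict to real area forms on $D$, so we can rescale $\lambda$ to make
these restrictions equal. Then
\begin{equation}\label{eq:structure}
 \dd\mu=0,\qquad
 \dd\lambda=\I\mu\wedge\bar\mu+(c\mu+\bar c\,\bar\mu)\wedge\lambda
\end{equation}
for a smooth complex function $c$, and $(\mu,\lambda)$ is called a
\emph{normalised CR coframe}.
Let $(\partial,\bpd,\partial_0)$ be the frame dual to
$(\mu,\bar\mu,\lambda)$. The CR functions are the solutions of
$\bpd f=0$, and \eqref{eq:structure} and its exterior derivative give
\begin{equation}\label{eq:commutators}
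 [\partial,\bpd]=-\I\partial_0,\qquad
 [\partial,\partial_0]=-c\,\partial_0,\qquad
 \partial\bar c=\bpd c.
\end{equation}
The last identity says that $\bpd c$ is real.

\subsection{The reduced equations}

The Weyl scalars of a lift are taken, with the conventions of
\cite{HLN}, in the null coframe
\begin{equation}\label{eq:null-coframe}
 \begin{gathered}
 \theta^1=\cP\mu,\qquad \theta^2=\cP\bar\mu,\qquad \theta^3=\cP\lambda,\\
 \theta^4=\cP\left(\dd r+\cW\mu+\overline{\cW}\bar\mu+\cH\lambda\right).
 \end{gathered}
\end{equation}
The next statement is the case $t=s=0$ of
\cite[Theorem~3.8, eqs.~(3.23)--(3.29) and (3.35)--(3.37),
Remark~3.17]{HLN}; see also \cite[Section~3]{GSS}.
It is a curvature computation and makes no claim that solutions exist.

\begin{proposition}[\cite{HLN}]\label{prop:reduction}
Let $(\mu=\dd\zeta,\lambda)$ be a normalised CR coframe on $U$, and let
$\Lambda\in\bR$. Suppose that smooth functions $p:U\to(0,\infty)$ and
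$m:U\to\bC$ satisfy
\begin{gather}
 \partial m+3cm=0,\label{eq:m}\\
 \Big[\partial\bpd+\bpd\partial+\bar c\,\partial+c\bpd
      +\tfrac12|c|^2+\tfrac34(\partial\bar c+\bpd c)\Big]p
   =\frac{m+\bar m}{p^3}+\frac23\Lambda p^3.\label{eq:p}
\end{gather}
On $U\times(-\pi,\pi)$ put
\begin{align*}
 \cP&=\frac{p}{\cos(\frac r2)},\qquad
 \cW=\I(c+2\partial\log p)(1+\e^{-\I r}),\\
 \cH&=2\Re\Big(\frac{m}{p^4}\e^{2\I r}+Q\e^{\I r}\Big)+h,
\end{align*}
where
\begin{align*}
 Q&=\frac{3m+\bar m}{p^4}+\frac23\Lambda p^2
   +\frac{2|\partial p|^2-p(\partial\bpd+\bpd\partial)p}{2p^2}
   -\frac{\I}{2}\partial_0\log p-\bpd c,\\
 h&=3\frac{m+\bar m}{p^4}+2\Lambda p^2
   +\frac{2|\partial p|^2-p(\partial\bpd+\bpd\partial)p}{p^2}-2\bpd c.
\end{align*}
Then the lift \eqref{eq:metric} satisfies \eqref{eq:quasi-einstein} for
some smooth real $\Phi$, and its Weyl scalars are given by
\eqref{eq:weyl}.
\end{proposition}

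\section{Local solvability for contact operators}\label{sec:analysis}

All functions in this section are real. Regard $S^3$ as the group of
unit quaternions, with identity $o$, and let $\Delta$ be the Laplacian
of the round metric. We work in the Sobolev space $B=W^{2,2}(S^3)$ with
the inner product
\[
 \langle u,v\rangle=\int_{S^3}(u-\Delta u)(v-\Delta v).
\]
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ always refer to
$B$ or to an orthogonal sum $B^n$. In dimension three, $B$ embeds
continuously in $C^0$ and in $W^{1,4}$ \cite[Theorem~4.12]{AF}.
We begin with a classical consequence (cf.~\cite{Palais}).

\begin{lemma}\label{lem:composition}
For every $F\in C^\infty(\bR^n)$, the map $v\mapsto F(v)$ is smooth
from $B^n$ to $B$.
\end{lemma}

\begin{proof}
In coordinates, the second derivatives of $F(v)$ are
$F'(v)v_{ab}+F''(v)(v_a,v_b)$. By the two embeddings, our map therefore
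takes bounded subsets of $B^n$ to bounded subsets of $B$.
The case $F(v)=v_1v_2$ shows that multiplication is a bounded bilinear
map on $B$. Taylor's formula gives
\[
 F(v+z)=F(v)+\sum_i(\partial_iF)(v)\,z_i+\sum_{i,j}R_{ij}(v,z)\,z_iz_j,
 \qquad R_{ij}\in C^\infty(\bR^{2n}),
\]
and the last sum is $O(\|z\|^2)$ in $B$ as $z\to0$.
Hence the map is differentiable. Its derivative is multiplication by the
functions $(\partial_iF)(v)$, which are maps of the same kind, so
smoothness follows by induction.
\end{proof}

Given left-invariant vector fields $E_1,E_2$ on $S^3$, write
\[
 \cE u=(u,E_1u,E_2u),\qquad
 \cE^*(v_0,v_1,v_2)=v_0-E_1v_1-E_2v_2.
\]
The round metric is bi-invariant, and we use this in two ways.
First, the left translations $(\tau_yu)(x)=u(yx)$, $y\in S^3$, which
commute with $\cE$, are orthogonal transformations of $B$.
Second, $E_1$ and $E_2$ are Killing fields. They are thus skew-symmetric
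in $L^2$ and commute with $\Delta$, which gives
\begin{equation}\label{eq:adjoint}
 \langle\cE\phi,v\rangle=\langle\phi,\cE^*v\rangle
 \qquad\text{for smooth $\phi$ and $v$}.
\end{equation}
Fix coordinates centred at $o$, and use them to identify points near $o$
with points $x$ near $0\in\bR^3$.

\begin{proposition}\label{prop:model}
Let $A(x,V)$ be a smooth map from a neighbourhood of $(0,0)$ in
$\bR^3\times\bR^3$ to $\bR^3$ such that
\begin{equation}\label{eq:normal-form}
 A(0,V)=V+O(|V|^2).
\end{equation}
For every $\varepsilon>0$ there is $u\in C^\infty(S^3)$ with
$\sup|\cE u|<\varepsilon$ and
\begin{equation}\label{eq:model}
 \cE^*\big(A(x,\cE u)\big)=0\qquad\text{near }o.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat small $\varepsilon$. We may therefore multiply $A$
by a cut-off equal to one near $(0,0)$ and assume that it is smooth on
all of $\bR^3\times\bR^3$.

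Let $K$ be the closure of $\cE(C^\infty(S^3))$ in $B^3$, and let
$\Pi:B^3\to K$ be the orthogonal projection. Each $v\in K$ satisfies
$v=\cE v_0$, because $E_j:B\to L^2$ is bounded.
We replace the variable $x$ by a parameter $\xi\in B^3$ and consider
\[
 \Theta:B^3\times K\longrightarrow K,\qquad
 \Theta(\xi,v)=\Pi\,A(\xi,v).
\]
This map is smooth by Lemma~\ref{lem:composition}.
By \eqref{eq:normal-form}, it vanishes at $(0,0)$, and its derivative in
$v$ there is $\Id_K$. Fix a small $\rho>0$, so that in particular
$\|v\|<\rho$ implies $\sup|v|<\varepsilon$.
The implicit function theorem provides $\sigma>0$ such that, whenever
$\|\xi\|<\sigma$, the equation $\Theta(\xi,v)=0$ has exactly one
solution $v=S(\xi)$ with $\|v\|<\rho$; moreover, $S$ is smooth.
The translations $\tau_y$ preserve $K$ and the norms, so they commute
with $\Pi$, and $\Theta(\tau_y\xi,\tau_yv)=\tau_y\Theta(\xi,v)$.
Uniqueness now gives
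\begin{equation}\label{eq:equivariance}
 S(\tau_y\xi)=\tau_yS(\xi).
\end{equation}

Take $\chi\in C_c^\infty(\bR^3)$ equal to one near $0$. For small $t>0$,
let $\xi(x)=\chi(x/t)\,x$, extended by zero to $S^3$.
Its derivatives of order at most two are $O(t^{-1})$, and its support
has volume $O(t^3)$. Thus $\|\xi\|=O(t^{1/2})$, and we can fix $t$ with
$\|\xi\|<\sigma$. Put $v=S(\xi)$.
Evaluating \eqref{eq:equivariance} at $o$ yields
\begin{equation}\label{eq:smoothness}
 v(y)=S(\tau_y\xi)(o),\qquad y\in S^3.
\end{equation}
Since $\xi(yx)$ is smooth on the compact manifold $S^3\times S^3$, the
map $y\mapsto\tau_y\xi$ is smooth from $S^3$ to $B^3$.
The map $S$ is smooth, and evaluation at $o$ is bounded and linear.
Hence \eqref{eq:smoothness} shows that $v$ is smooth, and $v=\cE u$ with
$u=v_0\in C^\infty(S^3)$.

Finally, the smooth triple $F=A(\xi,\cE u)$ is orthogonal to $K$.
By \eqref{eq:adjoint}, $\langle\phi,\cE^*F\rangle=0$ for all smooth
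$\phi$, and the choice $\phi=\cE^*F$ gives $\cE^*F=0$.
As $\xi(x)=x$ near $o$, this proves \eqref{eq:model}.
\end{proof}

An affine substitution brings the equation we need into the form
\eqref{eq:model}. This gives a new proof of the local solvability
theorem of \cite[Section~3]{Ganji}.

\begin{theorem}\label{thm:semilinear}
Let $X,Y$ be smooth vector fields near a point $x_0$ of a
three-manifold, with $X,Y,[X,Y]$ linearly independent at $x_0$, and let
\[
 \cL=X^2+Y^2+b_1X+b_2Y
\]
with $b_1,b_2$ smooth. Let $p_*\in\bR$, and let $\cN(x,p)$ be smooth
near $(x_0,p_*)$. For every $\delta>0$, the equation $\cL p=\cN(x,p)$
has a smooth solution with $|p-p_*|\le\delta$ on some neighbourhood of
$x_0$.
\end{theorem}

\begin{proof}
By Darboux's theorem \cite[Theorem~2.5.1]{Geiges}, any two contact
three-manifolds are locally isomorphic. We may thus assume that $x_0=o$
and that $X,Y$ span the standard contact distribution of $S^3$, which is
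left-invariant. Let $E_1,E_2$ be the left-invariant fields equal to
$X,Y$ at $o$. They span the same distribution, and expanding $X,Y$ in
this frame gives
\[
 \cL u=\sum_{i,j=1}^2E_i(a_{ij}E_ju)+\sum_{j=1}^2\beta_jE_ju,
 \qquad a_{ij}=a_{ji},\quad (a_{ij}(o))=\Id,
\]
with smooth coefficients. Choose smooth functions $q,w$ such that,
at the single point $o$,
\begin{equation}\label{eq:jets}
 \begin{gathered}
 q=p_*,\qquad \cL q=\cN(o,p_*),\\
 w=1,\qquad 2E_jw=-\beta_j,\qquad \cL w=\partial_p\cN(o,p_*)-1.
 \end{gathered}
\end{equation}
To do so, first prescribe the values and first derivatives. Then add
multiples of $\ell^2$, where $\ell$ is a smooth function with
$\ell(o)=0$ and $X\ell(o)\ne0$. This leaves the one-jets at $o$
unchanged, while $\cL(\ell^2)(o)>0$.

We look for a solution $p=q+wu$. The product rule gives
\[
 \cL p=\cL q+u\,\cL w+2\sum_{i,j}a_{ij}(E_iw)(E_ju)+w\,\cL u.
\]
Near $o$, the equation $\cL p=\cN(x,p)$ is therefore equivalent to
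\begin{equation}\label{eq:u}
 \sum_{i,j}E_i(a_{ij}E_ju)=A_0(x,\cE u),
\end{equation}
where $A_0$ is defined, for small $V=(V_0,V_1,V_2)$, by
\[
 wA_0(x,V)=\cN(x,q+wV_0)-\cL q-V_0\,\cL w
   -\sum_j\Big(w\beta_j+2\sum_ia_{ij}E_iw\Big)V_j.
\]
Put $A_i(x,V)=\sum_ja_{ij}(x)V_j$ for $i=1,2$, so that \eqref{eq:u}
becomes \eqref{eq:model} with $A=(A_0,A_1,A_2)$.
We have $A_i(0,V)=V_i$ for $i=1,2$, and \eqref{eq:jets} gives
\[
 A_0(0,V)=V_0+\cN(o,p_*+V_0)-\cN(o,p_*)-V_0\,\partial_p\cN(o,p_*)
         =V_0+O(V_0^2).
\]
Thus \eqref{eq:normal-form} holds, and Proposition~\ref{prop:model} with
$\varepsilon=\delta$ supplies a smooth solution $u$ of \eqref{eq:u} near
$o$. Since $|p(o)-p_*|=|u(o)|<\delta$, the bound on $p$ holds on a
smaller neighbourhood.
\end{proof}

\begin{remark}
The bracket condition enters only through Darboux's theorem.
No gain of derivatives is required, because $\Theta$ loses none: the
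horizontal derivatives of $u$ are components of the unknown $v$.
Formula \eqref{eq:smoothness} concerns only the solution constructed
here. Regularity of arbitrary bounded weak solutions, which is
established in \cite{Ganji}, is not needed for the lifting theorem.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

The passage from local solvability to the metric, including the choice
of $m$, follows \cite[Section~4]{Ganji}; see also \cite{HLN,GSS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\zeta,\eta)$ be a CR embedding of a neighbourhood of $x_0$.
At least one of $\dd\zeta,\dd\eta$ is nonzero on $D_{x_0}$, and we label
the functions so that $\dd\zeta$ is. Section~\ref{subsec:CR} then
provides a normalised CR coframe with $\mu=\dd\zeta$ near $x_0$.

The real field $\partial_0$ annihilates $\zeta$, and $(\zeta,\eta)$ is
an immersion, so $\partial_0\eta$ has no zeros.
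From $\partial\bar\eta=0$ and \eqref{eq:commutators} we obtain
$\partial(\partial_0\bar\eta)=-c\,\partial_0\bar\eta$. Therefore
\[
 m=(\partial_0\bar\eta)^3
\]
is a smooth, nowhere-zero solution of \eqref{eq:m}.

The real fields $X=\partial+\bpd$ and $Y=\I(\partial-\bpd)$ span $D$,
and $[X,Y]=-2\partial_0$ by \eqref{eq:commutators}.
In terms of these fields, twice equation \eqref{eq:p} reads
\begin{multline*}
 \big[X^2+Y^2+2\Re(c)X-2\Im(c)Y\big]p\\
 =4\Re(m)\,p^{-3}+\tfrac43\Lambda p^3-\big(|c|^2+3\bpd c\big)p.
\end{multline*}
The right-hand side is a real smooth function of $(x,p)$ for $p>0$.
Theorem~\ref{thm:semilinear} gives a smooth solution with
$|p-p_*|\le\delta$ on a neighbourhood $U$ of $x_0$. It is positive
because $\delta<p_*/2$.

Proposition~\ref{prop:reduction} now produces a smooth lift on
$U\times(-\pi,\pi)$ with $\cP=p/\cos(\frac r2)$ that satisfies
\eqref{eq:quasi-einstein} and \eqref{eq:weyl}.
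Neither $m$ nor $1+\e^{\I r}$ vanishes there, so
$\Psi_0=\Psi_1=0\ne\Psi_2$ at every point. Thus $\partial_r$ spans a
principal null direction of multiplicity exactly two, and the Petrov
type is $\mathrm{II}$ or $\mathrm{D}$.
\end{proof}

\end{document}
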